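\documentclass[aps,pre,twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Minimal power fluctuations of a finite-dimensional quantum heat engine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The power fluctuations of a small heat engine depend on its spectrum and on its cycle. We minimize them over both for a $d$-level quantum system. We first find the optimal spectrum of the quasistatic Carnot engine. We then allow arbitrary periodic driving, at any speed, of a system that relaxes to its Gibbs state at a finite rate. We obtain the largest signal-to-noise ratio of the power, exactly for scaling Hamiltonians and up to an additive constant in general. At prescribed power and efficiency, we prove that the least fluctuations decay as a power of $d$ and give the exponent in closed form. A degenerate two-level Otto engine attains it.
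\end{abstract}

\maketitle

A heat engine is traditionally judged by its power $P$ and by its efficiency $\eta$, which cannot exceed the Carnot value $\eta_C=1-T_c/T_h$ set by the two bath temperatures. A microscopic engine calls for a third number, the constancy $\Delta_P$, which is the rate at which the variance of its work grows in time. For classical steady-state machines the three are tied by $\Delta_P\geq 2T_cP\eta/(\eta_C-\eta)$ \cite{pie18}. Cyclic machines escape this relation. Their fluctuations may vanish at finite power near $\eta_C$ if the relaxation time is sent to zero \cite{hol18}. For finite relaxation times, uncertainty relations for periodic driving \cite{koy19,mil21} and geometric bounds for slow cycles \cite{mil20} are available. The best compromises between the three quantities have been mapped numerically for a two-level quantum dot, with analytical results for very fast and very slow driving \cite{erd23}.

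The working medium matters as much as the cycle. Denzler and Lutz expressed the relative work fluctuations of the quasistatic quantum Carnot engine through heat capacities, and optimized them for degenerate qubits, equidistant ladders and degenerate three-level systems \cite{den21}. A related analysis of Otto engines has appeared recently \cite{dam26}. Precision limits in terms of dimension and energy bandwidth \cite{has24}, and the cost of deterministic work in single-shot thermodynamics \cite{abe13,cer20}, have also been studied. Meanwhile, a single ground state below $d-1$ degenerate levels has emerged from the optimization of average quantities, such as work \cite{all08}, heat capacity \cite{ree15,cor15} and power \cite{all13,abi20,lia25}. To our knowledge, however, the least fluctuations of a $d$-level engine, over all spectra and all cycles, have not been determined.

In this paper, we address this problem in three steps. (i) We maximize the figure of merit of Ref.~\cite{den21} over all $d$-level spectra. (ii) We drop the quasistatic assumption and the Carnot form of the cycle, and show that the largest precision $P^2/\Delta_P$ is set by an angle between two Gibbs states. (iii) We derive lower bounds on $\Delta_P$ at given efficiency and at given power, valid for noncommuting Hamiltonians and any driving speed, and construct an engine that meets both at large $d$. This yields our main result, Eq.~\eqref{main}. Complete derivations are given in the Supplemental Material. We set $k_B=\hbar=1$, count work as positive when it is delivered, and write $\alpha(r)=(r-1)/(r+1)$.

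\textit{Optimal spectrum of the Carnot engine.}
The engine of Ref.~\cite{den21} has a scaling Hamiltonian, $H_t=\omega_t{\cal H}$, and expands from $\omega_1$ to $\omega_2=\omega_1/r$ along the hot isotherm. Let $\epsilon_i$ be the eigenvalues of $\omega_2{\cal H}/T_h$, and let $S_b$ and $C_b$ be the entropy and heat capacity of the distribution $e^{-b\epsilon_i}/Z_b$. The ratio of the mean work per cycle to its standard deviation is \cite{den21}
\be\label{cov}
{\cal Q}=\frac{W}{\sigma_w}=\frac{S_1-S_r}{\sqrt{C_1+C_r}}.
\ee
We keep the expansion ratio $r>1$ fixed, since ${\cal Q}$ is otherwise unbounded even for a qubit.

We find that, for every $d\geq2$ and every $r$, the maximum of Eq.~\eqref{cov} over all $d$-level spectra is reached by one ground state and $d-1$ degenerate excited states. Only the gap remains to be adjusted. For $d\to\infty$,
\be\label{covmax}
{\cal Q}_{\max}\sim \tfrac12\sqrt{r(r+1)}\;r^{-3/(2r+2)}\;d^{\,\alpha(r)/2}.
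\ee
The finite optimal degeneracy reported in Ref.~\cite{den21} is thus a consequence of holding the gap fixed. By contrast, ${\cal Q}$ stays bounded for equidistant ladders, however many levels they have.

\textit{Cycles of arbitrary speed.}
Equation~\eqref{cov} presupposes that relaxation is much faster than the driving. To remove this assumption we use the relaxation-time master equation, as in Ref.~\cite{erd23},
\be\label{master}
\dot\rho_t=-i[H_t,\rho_t]+\Gamma_t(\pi_t-\rho_t),
\ee
where $\pi_t$ is the Gibbs state of $H_t$ at the bath temperature $T_t\in\{T_c,T_h\}$. The controls $H_t$, $T_t$ and $\Gamma_t\geq0$ are periodic, bounded and piecewise continuous, and otherwise arbitrary. Adiabatic strokes correspond to $\Gamma_t=0$. The period average of $\Gamma_t$ is denoted by $\Gamma>0$.

Equation~\eqref{master} describes unitary evolution interrupted by resets to $\pi_t$ at Poisson times. Following the two-point-measurement scheme \cite{tal07}, the energy is measured just before and just after each reset. Its change across a reset is heat, and its decrease between resets is work. For the work $w$ delivered up to time $t$, we define $P=\lim\langle w\rangle/t$ and $\Delta_P=\lim\Var(w)/t$ as $t\to\infty$, so that correlations between cycles are included. We consider engines, $P>0$, with efficiency $\eta=P/J_h$, where $J_h$ is the mean heat current from the hot bath.

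Both moments take a simple form in the Heisenberg picture of the driving, with time measured by $\int\Gamma_t\,dt$. Introducing
\be\label{uv}
u_t=H_t-\int_0^\infty\! ds\,e^{-s}H_{t+s},\qquad v_t=u_t-\Tr\pi_tu_t,
\ee
and denoting period averages by a bar, we have
\be\label{moments}
P=\Gamma\,\overline{\Tr\pi_tu_t},\qquad
\Delta_P=\Gamma\,\overline{\Tr(\pi_t+\rho_t)v_t^2},
\ee
with $\rho_t$ the limit cycle. The second formula is a time-local version of the two-time expression used in Refs.~\cite{mil19,erd23}.

\textit{Maximal precision.}
The Bures angle $\Theta$ between the hot and cold Gibbs states of one Hamiltonian obeys
\be\label{angle}
\cos\Theta=\frac{Z(\beta_0)}{\sqrt{Z(\beta_h)Z(\beta_c)}},\qquad \beta_0=\frac{\beta_h+\beta_c}{2},
\ee
where $Z$ is the partition function and $\beta_{h,c}=1/T_{h,c}$. Its largest value in dimension $d$, for a temperature ratio $r$, is given by
\be\label{thetad}
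\tan\Theta_d(r)=\max_{y>0}\frac{\sqrt{d-1}\,(e^{-y/2}-e^{-ry/2})}{1+(d-1)e^{-(1+r)y/2}}.
\ee
It satisfies
\be\label{thetaas}
\tan\Theta_d(r)\leq\frac{r^{r/(1+r)}}{1+r}\,(d-1)^{\alpha(r)/2},
\ee
and the ratio of the two sides tends to one as $d\to\infty$.

To see why this angle matters, imagine the same driving with a single bath at inverse temperature $\beta_0$. By Kelvin's principle it delivers no work. The real engine can deliver work only insofar as its Gibbs states differ from those of the fictitious one, and this difference is controlled by $\tan\Theta$ times a standard deviation. The comparison is in the spirit of fluctuation-response inequalities \cite{dec20}. With $\Theta_d=\Theta_d(T_h/T_c)$, it leads for scaling Hamiltonians $H_t=\omega_t{\cal H}$ to
\be\label{exact}
\sup\frac{P^2}{\Gamma\Delta_P}=\frac12\tan^2\Theta_d ,
\ee
where the supremum runs over all $d$-level spectra and all cycles. It is approached by slow cycles of small amplitude. Equation~\eqref{exact} holds at any temperature difference, and for $d=2$ it covers the quantum dot of Ref.~\cite{erd23} with unrestricted gap. Allowing the levels and the eigenvectors to move freely can add very little, since every engine obeys
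\be\label{general}
\frac{P^2}{\Gamma\Delta_P}\leq\frac12\tan^2\Theta_d+\frac14 .
\ee
The optimal precision therefore grows as $d^{\,\alpha(T_h/T_c)}$, with a known prefactor. For a driven equidistant ladder, $P^2/\Gamma\Delta_P$ never exceeds $(T_h-T_c)^2/8T_hT_c$.

\textit{Trade-off between power, efficiency and constancy.}
The cycles that approach Eq.~\eqref{exact} have vanishing power and efficiency. We now ask how much stability remains when both are finite. Every $d$-level engine satisfies, for all $0\leq\zeta<\eta$,
\be\label{effbound}
P\Big(1-\frac{\zeta}{\eta}\Big)\leq\sqrt{\Gamma\Delta_P}\;\tan\Theta_d\Big(\frac{(1-\zeta)T_h}{T_c}\Big).
\ee
Demanding efficiency thus acts like cooling the hot bath. Every $d$-level engine also satisfies, for all $\mu>0$,
\be\label{powbound}
P-\Gamma\mu\leq\sqrt{\Gamma\Delta_P}\;(ed)^{a_\mu/2}(e+e\ln d)^{(1+T_h/\mu)/2},
\ee
with
\be\label{amu}
a_\mu=\alpha\Big(\frac{T_h+\mu}{T_c+\mu}\Big)=\frac{T_h-T_c}{T_h+T_c+2\mu}.
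\ee
Demanding power thus acts like warming both baths by $P/\Gamma$. The origin of Eq.~\eqref{powbound} is that a fast engine cannot wait for the rare trajectories that have not yet been reset. The same argument gives
\be\label{extensive}
P^2/\Gamma\Delta_P\leq 4\,d^{\,\Gamma(T_h-T_c)/P},
\ee
so that the precision remains bounded whenever the power grows in proportion to $\ln d$.

Fix now $T_c$, $T_h$, $\Gamma$, a power $P>0$ and an efficiency $0<\eta<\eta_C$. Let $\Delta_d(P,\eta)$ be the infimum of $\Delta_P$ over all $d$-level engines with at least this power and this efficiency. Then $\Delta_d(P,\eta)=d^{-a_*+o(1)}$ as $d\to\infty$, with
\be\label{main}
a_*=\min\left\{\frac{\eta_C-\eta}{2-\eta_C-\eta},\;\frac{T_h-T_c}{T_h+T_c+2P/\Gamma}\right\}.
\ee
That the decay cannot be faster follows from Eqs.~\eqref{thetaas}, \eqref{effbound} and \eqref{powbound}, by letting first $d\to\infty$ and then $\zeta\uparrow\eta$ and $\mu\uparrow P/\Gamma$. It remains to attain this rate.

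\textit{Degenerate Otto engine.}
Take one ground state and $d-1$ excited states, $d\geq3$, and choose $0<a<\alpha(T_h/T_c)$. Let the gap jump between the values
\be\label{gaps}
\begin{split}
E_h&=(1-a)T_h\ln(d-1),\\
E_c&=(1+a)T_c\ln(d-1)
\end{split}
\ee
on the hot and cold contacts, each lasting $a\ln(d-1)/\Gamma$ at constant rate $\Gamma$. The hot bath then almost surely excites the system and the cold bath almost surely deexcites it. Thermal errors and missed resets both have a probability of order $z=(d-1)^{-a}$. With $\theta=(1-a)T_h-(1+a)T_c$, we obtain
\be\label{otto}
\begin{split}
\eta&=1-\frac{(1+a)T_c}{(1-a)T_h},\qquad
P=\frac{\Gamma\theta}{2a}\Big(\frac{1-z}{1+z}\Big)^2,\\
\Delta_P&\leq\frac{2\Gamma\theta^2}{a}\,\frac{\ln(d-1)}{(d-1)^{a}}.
\end{split}
\ee
This efficiency exceeds the prescribed one when $a$ lies below the first entry of Eq.~\eqref{main}. For large $d$, the power exceeds the prescribed one when $a$ lies below the second entry. Every $a<a_*$ is hence achieved, which completes the proof of Eq.~\eqref{main}.

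Two features deserve mention. First, for $n$ interacting qubits, $d=2^n$, the fluctuations are exponentially small in $n$ at fixed power, efficiency and relaxation rate. They thus fall exponentially below the steady-state limit of Ref.~\cite{pie18}, without the vanishing relaxation time used in Ref.~\cite{hol18}. Second, the two entries of Eq.~\eqref{main} cross at $P=\Gamma T_c\eta/(\eta_C-\eta)$. Below this value, more power costs nothing in the exponent. Above it, a small increase in efficiency costs nothing.

\textit{Conclusions.}
We have determined how stable a finite-dimensional heat engine can be made by designing its spectrum and its cycle. A maximally degenerate excited level solves the optimization problem of the quasistatic Carnot engine. At finite relaxation rate, the same spectrum gives the largest precision among scaling Hamiltonians, and it reaches the optimal exponent \eqref{main} at every power and efficiency. Quantum coherence and more elaborate protocols cannot improve this exponent. Our finite-time results concern the dynamics \eqref{master}, in which each contact thermalizes the whole system. Within it, we have not decided whether the term $1/4$ in Eq.~\eqref{general} can be removed, nor have we fixed the subleading factors in $\Delta_d(P,\eta)$.

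\onecolumngrid
\subsection*{Supplemental Material}

\noindent\textit{Optimal spectrum of the Carnot engine.}\\
We first reduce the problem to two energies. Place a ground state at zero and describe the other levels by a positive measure $m$ of mass $d-1$ on $[0,\infty]$. Noninteger weights are allowed, and weight at infinity is inert. These measures form a weakly compact convex set. The quantities $S_b$ and $C_b$ are smooth functions of the integrals of $\epsilon^je^{-b\epsilon}$, $j=0,1,2$, against $\delta_0+m$. They are continuous in $m$ because $Z_b\geq1$.

Suppose that some spectrum has ${\cal Q}>\lambda>0$. Then $\Phi=S_1-S_r-\lambda\sqrt{C_1+C_r}$ attains a positive maximum. There $S_1>S_r$, so $m$ has weight in $(0,\infty)$, $C_b>0$, and $\Phi$ is differentiable. With $U_b$ and $V_b$ the mean and variance of $\epsilon$,
\be
\frac{\delta S_b}{\delta m(\epsilon)}=\frac{e^{-b\epsilon}}{Z_b}\,[1+b(\epsilon-U_b)],\qquad
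\frac{\delta C_b}{\delta m(\epsilon)}=b^2\,\frac{e^{-b\epsilon}}{Z_b}\,[(\epsilon-U_b)^2-V_b].
\ee
Hence $K(\epsilon)=\delta\Phi/\delta m(\epsilon)=e^{-\epsilon}q_1(\epsilon)+e^{-r\epsilon}q_r(\epsilon)$, where $q_1$ and $q_r$ are quadratic polynomials with negative leading coefficients. The derivative $K'$ has the same form with positive leading coefficients. The third derivative of $e^\epsilon K'$ has at most two zeros, so by Rolle's theorem $K'$ has at most five real zeros, counted with multiplicity. Since $K'>0$ for large $|\epsilon|$, their number is even, and thus at most four.

At the maximum, $m$ is supported on points where $K$ is maximal on $[0,\infty]$. In particular, $K'$ vanishes at the support points in $(0,\infty)$. Invariance of $\Phi$ under a common shift of the levels gives $\int K'\,d(\delta_0+m)=0$, and therefore $K'(0)=0$. If there were two support points $0<\epsilon'<\epsilon''<\infty$, then $K'$ would vanish at $0$, $\epsilon'$ and $\epsilon''$, once between the two maxima, and once beyond $\epsilon''$. Five zeros are impossible. The maximizer is therefore a two-level system, with gap $y$, degeneracy ratio $\gamma\leq d-1$ and ${\cal Q}>\lambda$.

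We next show that $\gamma$ may be raised to $d-1$. Put $p(\xi)=1/(1+e^{-\xi})$, $s=\ln\gamma-y$ and $s_0=\ln\gamma-ry$, so that $(r-1)\ln\gamma=rs-s_0$. Integrating $dS_b=b\,dU_b$ by parts, we find
\be
{\cal Q}=\frac{A(s)+(r-1)B(s)}{\sqrt{p'(s)+r^2p'(s_0)}},\qquad
A(s)=p(s)-p(s_0),\qquad B(s)=\frac{1}{s-s_0}\int_{s_0}^{s}A(\xi)\,d\xi .
\ee
Increase $s$ at fixed $s_0$, which increases $\gamma$. For $s\geq0$ the numerator grows and the denominator shrinks. For $s<0$, let $\kappa=1-2p(s)>0$. The logarithmic derivative of the denominator is at most $\kappa/2$. On $[s_0,s]$ the function $A$ is convex and $A'=p(1-p)\geq\kappa A$. Thus $B\leq A(s)/2$ and $(s-s_0)B\leq A(s)/\kappa$, which give
\be
B'=\frac{A(s)-B}{s-s_0}\geq\frac{A(s)}{2(s-s_0)}\geq\frac{\kappa}{2}B .
\ee
The logarithmic derivative of the numerator is therefore at least $\kappa/2$, and ${\cal Q}$ does not decrease. As $\lambda$ was arbitrary, the supremum over all spectra equals the supremum over $y$ at $\gamma=d-1$. The latter is attained, since ${\cal Q}\to0$ for $y\to0$ and $y\to\infty$.

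For the asymptotics, note that the numerator is at most $rA$. If $s$ and $s_0$ have the same sign, this gives ${\cal Q}\leq r$. Otherwise $rs+|s_0|=(r-1)\ln\gamma$ and ${\cal Q}\leq2r\,e^{\min(s,|s_0|)/2}$. The choice $s=|s_0|$ yields ${\cal Q}$ of order $\gamma^{\alpha(r)/2}$, so at the optimum both $s$ and $|s_0|$ equal $\alpha(r)\ln\gamma+O(1)$. Then $A\to1$, $B\to1/2$ and ${\cal Q}\sim\frac12(1+r)(e^{-s}+r^2e^{s_0})^{-1/2}$. Under the constraint this is largest for $e^{-s}=r^3e^{s_0}$, which gives Eq.~\eqref{covmax}.\\

\noindent\textit{Power and constancy.}\\
We use the Heisenberg picture of the unitary driving and the clock $\int\Gamma_t\,dt$. Resets then occur at the times $t_k$ of a Poisson process of unit rate, and $\rho_t=\int_0^\infty ds\,e^{-s}\pi_{t-s}$. All operators are bounded and all traces below are periodic. We may set $\Gamma=1$, since $P$, $J_h$ and $\Delta_P$ are proportional to it. We write $X_k$ for $X_{t_k}$ and $\overline{X_k}=\lim t^{-1}\langle\sum_{t_k\leq t}X_k\rangle$. For a function of $t_k$ alone this is the period average. It vanishes for the increments of a bounded sequence.

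Let $w_k$ be the work delivered between $t_k$ and $t_{k+1}$. Given the reset times, the $w_k$ are independent. Because $\pi_k$ commutes with $H_k$,
\be
\langle(w_k+c)^j\rangle=\Tr\pi_k(H_k-H_{k+1}+c)^j,\qquad j=1,2,
\ee
for any number $c$. Averaging over the exponential waiting time turns $H_k-H_{k+1}$ into $u_k$. With $f_t=\Tr\pi_tu_t$, the variables
\be
\xi_k=w_k-f_k+f_{k+1}-\int_{t_k}^{t_{k+1}}f_t\,dt
\ee
thus have zero mean given the past, and are uncorrelated. Their sum over $t_k\leq t$ differs from $w-\int_0^tf$ by a term with bounded second moment. Hence $P=\overline{f_t}$ and $\Delta_P=\overline{\xi_k^2}$.

Equation~\eqref{uv} implies $d(H_t-u_t)/dt=-u_t$. It follows that $\Delta_P=\overline{\Tr\pi_kY_k^2}$, with
\be
Y_k=H_k-H_{k+1}-f_k+f_{k+1}-\int_{t_k}^{t_{k+1}}f_t\,dt=v_k-v_{k+1}+I_k,\qquad I_k=\int_{t_k}^{t_{k+1}}v_t\,dt .
\ee
Integration by parts against the waiting-time density shows that $I_k$ has the same mean as $v_{k+1}$, and $I_k^2$ the same mean as $I_kv_{k+1}+v_{k+1}I_k$. The cross terms cancel, and
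\be\label{Svar}
\Delta_P=\overline{\Tr\pi_k(v_k^2+v_{k+1}^2)}=\overline{\Tr(\pi_t+\rho_t)v_t^2},
\ee
which proves Eq.~\eqref{moments}. Since $Y_k$ and $H_k-H_{k+1}$ differ by a multiple of the identity, we also have
\be\label{Sstep}
\overline{\Var_{\pi_k}(H_k-H_{k+1})}\leq\Delta_P .
\ee

\noindent\textit{The thermal angle.}\\
Let the states $q$ and $\pi$ be diagonal in the same basis, and put $D_2(q\|\pi)=\ln\sum_iq_i^2/\pi_i$. For Hermitian $X$, the Cauchy-Schwarz inequality and $X_{ii}^2\leq(X^2)_{ii}$ give
\be\label{SCS}
|\Tr qX|^2\leq e^{D_2(q\|\pi)}\Tr\pi X^2,\qquad
|\Tr(q-\pi)X|^2\leq\big(e^{D_2(q\|\pi)}-1\big)\Var_\pi X .
\ee
The second form is the Chapman-Robbins inequality \cite{cha51}. If $q$ is the Gibbs state at $\beta_0$, and $\pi$ is either the hot or the cold Gibbs state of the same Hamiltonian, then
\be\label{Ssec}
e^{D_2(q\|\pi)}=Z(\beta_h)Z(\beta_c)/Z(\beta_0)^2=1+\tan^2\Theta .
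\ee
Moreover, with $F(H)=-\beta_0^{-1}\ln\Tr e^{-\beta_0H}$, the Gibbs variational principle gives for any $H'$
\be\label{SKelvin}
\Tr q(H-H')\leq F(H)-F(H').
\ee
Summed along a sequence of Hamiltonians, this is Kelvin's principle.

To maximize $\Theta$, scale the inverse temperatures to $1$ and $r$, put the lowest level at zero, and allow infinite levels. A maximizer exists by compactness. By shift invariance, each of its finite levels satisfies the stationarity condition
\be
\frac{1+r}{Z_{(1+r)/2}}=\frac{e^{(r-1)\epsilon/2}}{Z_1}+\frac{r\,e^{-(r-1)\epsilon/2}}{Z_r}.
\ee
The right side is strictly convex in $\epsilon$, so there are at most two distinct finite levels. For gap $y$ and degeneracy ratio $\gamma$ we have $\Theta=\vartheta_1-\vartheta_r$, with $\tan\vartheta_b=\sqrt\gamma\,e^{-by/2}$. Raising $\ln\gamma$ and $y$ by the same amount keeps $\vartheta_1$ fixed and lowers $\vartheta_r$. Hence $\gamma=d-1$, which is Eq.~\eqref{thetad}. The ratio in that equation can be rewritten as
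\be
\frac{1-e^{-(r-1)y/2}}{\gamma^{-1/2}e^{y/2}+\gamma^{1/2}e^{-ry/2}} .
\ee
The denominator is smallest at $y=2\ln(r\gamma)/(1+r)$, where it equals $(1+r)r^{-r/(1+r)}\gamma^{-\alpha(r)/2}$. At that point the numerator tends to one as $\gamma\to\infty$. This proves Eq.~\eqref{thetaas} and its asymptotic sharpness.

For an equidistant ladder of $N$ levels, the heat capacity is $C_\infty(x)-C_\infty(Nx)\leq1$, where $C_\infty$ is that of the oscillator and $x$ is the spacing in thermal units. Then $\ln[\beta Z(\beta)]$ is concave, and $\tan^2\Theta\leq(r-1)^2/4r$. Equations~\eqref{SCS} and \eqref{Ssec} yield $U_1-U_r\leq(\sqrt{V_1}+\sqrt{V_r})\tan\Theta$, a known property of the Hellinger distance \cite{nis20}. Together with $S_1-S_r\leq r(U_1-U_r)$, this gives ${\cal Q}\leq\sqrt{1+r^2}\tan\Theta$, which is bounded independently of $N$.\\

\noindent\textit{Maximal precision.}\\
Let $q_t$ be the Gibbs state of $H_t$ at $\beta_0$. We begin with scaling Hamiltonians, for which $u_t=\nu_t{\cal H}$ with a scalar $\nu_t$. Let $V_\pi$ and $V_\rho$ be the variances of ${\cal H}$ in $\pi_t$ and $\rho_t$, and let $\delta=\Tr(\pi_t-\rho_t){\cal H}$. Equations~\eqref{moments} and \eqref{master} become
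\be
\Delta_P=\overline{\nu_t^2(V_\pi+\delta^2+V_\rho)},\qquad \dot V_\rho=V_\pi+\delta^2-V_\rho .
\ee
The variance $V_\rho$ is positive and periodic. Averaging $d\ln V_\rho/dt$ therefore shows that $x=(V_\pi+\delta^2)/V_\rho$ has mean $\overline x=1$. Equation~\eqref{SKelvin} gives $\overline{\Tr q_tu_t}\leq0$. Using Eqs.~\eqref{SCS} and \eqref{Ssec}, and then the Cauchy-Schwarz inequality in time, we obtain
\be
P\leq\overline{\Tr(\pi_t-q_t)u_t}\leq\tan\Theta_d\;\overline{|\nu_t|\sqrt{V_\pi}}
\leq\tan\Theta_d\,\sqrt{\Delta_P}\;\Big[\,\overline{x/(1+x)}\,\Big]^{1/2}.
\ee
By Jensen's inequality the last average is at most $1/2$. This is the upper bound in Eq.~\eqref{exact}. For a given ${\cal H}$, the angle need only be maximized over $\omega$, which gives the bound for ladders stated in the main text.

To approach Eq.~\eqref{exact}, let ${\cal H}$ project on $d-1$ states, and let $\omega_0$ be the gap that maximizes $\Theta$. Set $\omega_t=\omega_0+\varepsilon\phi_t$, where $\phi_t$ falls linearly from $1$ to $0$ during a hot contact of length $\tau_h$ and returns linearly during a cold contact of length $\tau_c$. Take first $\varepsilon\to0$, and then $\tau=\tau_h+\tau_c\to\infty$ at fixed $\tau_h/\tau_c$. Up to exponentially decaying boundary layers at the switches, $\rho_t=\pi_t$ and $\nu_t=-\varepsilon\int_0^\infty ds\,e^{-s}\dot\phi_{t+s}$ equals $\varepsilon/\tau_h$ or $-\varepsilon/\tau_c$. These layers give relative corrections of order $1/\tau$. With $U_{h,c}$ and $V_{h,c}$ the thermal mean and variance of ${\cal H}$, and $\tau_h/\tau_c=\sqrt{V_h/V_c}$,
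\be
\frac{P^2}{\Delta_P}\to\frac{(U_h-U_c)^2}{2\tau(V_h/\tau_h+V_c/\tau_c)}
=\frac12\left(\frac{U_h-U_c}{\sqrt{V_h}+\sqrt{V_c}}\right)^2=\frac12\tan^2\Theta_d .
\ee
The last step uses $U=\sin^2\vartheta$ and $\sqrt V=\sin\vartheta\cos\vartheta$.

For general driving we apply Eq.~\eqref{SKelvin} across two consecutive waiting times,
\be
0\geq\overline{\Tr q_k(H_k-H_{k+2})}=\overline{\Tr q_k(u_k+u_{k+1})}=2P+\overline{\Tr q_k(v_k+v_{k+1})}.
\ee
Since $\Tr\pi_kv_k=0$, Eqs.~\eqref{SCS} and \eqref{Ssec} give
\be
|\Tr q_kv_k|\leq\tan\Theta_d\sqrt{\Tr\pi_kv_k^2},\qquad
|\Tr q_kv_{k+1}|\leq\sqrt{1+\tan^2\Theta_d}\,\sqrt{\Tr\pi_kv_{k+1}^2}.
\ee
The Cauchy-Schwarz inequality and Eq.~\eqref{Svar} then yield $4P^2\leq(1+2\tan^2\Theta_d)\Delta_P$, which is Eq.~\eqref{general}.\\

\noindent\textit{Fluctuations at given efficiency.}\\
Let $c_k=1-\zeta$ for a hot reset and $c_k=1$ for a cold one. The mean heat absorbed at reset $k+1$ is $\Tr(\pi_{k+1}-\pi_k)H_{k+1}$. By the first law and a shift of the summation index,
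\be
P-\zeta J_h=\overline{\Tr\pi_k(c_kH_k-c_{k+1}H_{k+1})}.
\ee
The state $\pi_k$ is the Gibbs state of $c_kH_k$ at temperature $(1-\zeta)T_h$ or $T_c$. The first of these is the larger, because $\zeta<\eta\leq\eta_C$. Let $q_k$ now be the Gibbs state of $c_kH_k$ at the mean of the two inverse temperatures. Subtracting Eq.~\eqref{SKelvin} for the Hamiltonians $c_kH_k$, we find
\be
P-\zeta J_h\leq\overline{c_{k+1}\Tr(\pi_k-q_k)(H_k-H_{k+1})}+\overline{(c_k-c_{k+1})\Tr(\pi_k-q_k)H_k}.
\ee
The last term is never positive. At a hot reset, $c_k\leq c_{k+1}$ and $\pi_k$ has at least the mean energy of $q_k$. At a cold reset both inequalities are reversed. In the first term we use $0<c_{k+1}\leq1$, Eqs.~\eqref{SCS} and \eqref{Ssec} with temperature ratio $(1-\zeta)T_h/T_c$, Jensen's inequality, and Eq.~\eqref{Sstep}. Since $J_h=P/\eta$, the result is Eq.~\eqref{effbound}.\\

\noindent\textit{Fluctuations at given power.}\\
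Here the comparison state may also stem from an earlier reset, at a price that grows with its age. Fix $\mu>0$ and an auxiliary temperature $T'>0$, and choose an eigenbasis of each $H_l$. For $l\leq k$ and a state $q$ diagonal in the eigenbasis of $H_l$, define
\be
\Lambda=t_k-t_l+D_2(q\|\pi_l)\geq0,\qquad
\Psi_k=\min_{l,q}\big[\Tr qH_k-T'S(q)+\mu\Lambda\big],
\ee
where $S$ is the von Neumann entropy. Let $l_k$, $q_k$ and $\Lambda_k$ belong to a minimizer. They depend only on the reset times up to $t_k$. The sequence $\Psi_k$ is bounded, as it lies between the free energy of $H_k$ at $T'$ and $\Tr\pi_kH_k$.

Suppose that $\Lambda_k\leq\Lambda_*$ for all $k$. The minimizer at step $k$ is a candidate at step $k+1$, so that
\be
\Tr q_k(H_k-H_{k+1})-\mu(t_{k+1}-t_k)\leq\Psi_k-\Psi_{k+1}.
\ee
Summing and averaging gives $\overline{\Tr q_ku_k}\leq\mu$, where the bar is now read as an upper limit. Hence $P-\mu\leq\overline{|\Tr q_kv_k|}$. By Eq.~\eqref{SCS},
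\be
|\Tr q_kv_k|^2\leq e^{\Lambda_*}e^{-(t_k-t_{l_k})}\Tr\pi_{l_k}v_k^2\leq e^{\Lambda_*}\Tr M_kv_k^2,\qquad
M_k=\sum_{l\leq k}e^{-(t_k-t_l)}\pi_l .
\ee
Given a reset at time $t$, the earlier resets again form a Poisson process of unit rate. The mean of $M_k$ is thus $\pi_t+\int_0^tds\,e^{-s}\pi_{t-s}\leq\pi_t+\rho_t$. Equation~\eqref{Svar} then implies
\be\label{Slam}
P-\mu\leq e^{\Lambda_*/2}\sqrt{\Delta_P}.
\ee

It remains to find $\Lambda_*$. Let $\pi_T$ be the Gibbs state of $H_k$ at temperature $T$, let $T_b$ be the temperature of the bath at reset $k$, and let $D$ be the relative entropy. Comparing the minimizer with any candidate $q$ that has $l=k$, we get
\be\label{Scand}
\mu\Lambda_k\leq T'D(q_k\|\pi_{T'})+\mu\Lambda_k\leq T'D(q\|\pi_{T'})+\mu D_2(q\|\pi_{T_b}).
\ee
We shall also use, with $S_T=S(\pi_T)$,
\be\label{Srel}
T_2D(\pi_{T_1}\|\pi_{T_2})=\int_{T_2}^{T_1}(T-T_2)\,dS_T\leq|T_1-T_2|\,|S_{T_1}-S_{T_2}|.
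\ee
The simplest choice is $T'=(T_h+T_c)/2$ and $q=\pi_{T_b}$. It gives $\Lambda_*=(T_h-T_c)\ln d/2\mu$, and Eq.~\eqref{Slam} with $\mu=P/2$ is Eq.~\eqref{extensive}.

For the sharp exponent, write $a=a_\mu$ and take
\be
T'=T_h-a(T_h+\mu)=T_c+a(T_c+\mu).
\ee
Let $T^*=(1-a)T_h$ at a hot reset and $T^*=(1+a)T_c$ at a cold one. In both cases $T^*$ lies between $T'$ and $T_b$, with $|T^*-T'|=a\mu$ and $|T^*-T_b|=aT_b$. Equation~\eqref{Srel} gives
\be\label{Sstar}
T'D(\pi_{T^*}\|\pi_{T'})+\mu D(\pi_{T^*}\|\pi_{T_b})\leq a\mu\,|S_{T_b}-S_{T'}|\leq a\mu\ln d .
\ee

To pass from $D$ to $D_2$, divide the levels $E_i$ of $H_k$ into shells $j\leq(E_i-E_0)/T^*<j+1$, where $E_0$ is the lowest level and $j=0,1,\dots$ Let $p_j$ be the weight of shell $j$ in $\pi_{T^*}$, and let $q^{(j)}$ be this state conditioned on the shell. For any temperature $T$,
\be
\sum_jp_jD(q^{(j)}\|\pi_T)=D(\pi_{T^*}\|\pi_T)+h,\qquad h=-\sum_jp_j\ln p_j .
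\ee
The mean of $j$ is at most $\Tr\pi_{T^*}(H_k-E_0)/T^*\leq S_{T^*}\leq\ln d$. The geometric distribution maximizes the entropy at given mean, so $h\leq\ln(e+e\ln d)$. Within a shell, the logarithm of the ratio of the populations of $q^{(j)}$ and $\pi_{T_b}$ varies by at most $|1-T^*/T_b|=a$. Therefore $D_2(q^{(j)}\|\pi_{T_b})\leq D(q^{(j)}\|\pi_{T_b})+a$. We insert $q=q^{(j)}$ in Eq.~\eqref{Scand}, average with the weights $p_j$, and use Eq.~\eqref{Sstar} and $T'\leq T_h$. This gives
\be
\Lambda_k\leq a\ln(ed)+(1+T_h/\mu)\ln(e+e\ln d).
\ee
Together with Eq.~\eqref{Slam}, this proves Eq.~\eqref{powbound}.\\

\noindent\textit{Statistics of the degenerate Otto engine.}\\
With the gaps \eqref{gaps}, the ground state has probability $z/(1+z)$ in the hot Gibbs state, and the excited level has the same probability in the cold Gibbs state. Let $x_j=1$ if contact $j$ ends in this unlikely level, and $x_j=0$ otherwise. With probability $z$ no reset occurs during the next contact, and then $x_{j+1}=1-x_j$. Otherwise $x_{j+1}=1$ with probability $z/(1+z)$. The $x_j$ thus form a Markov chain with
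\be
\langle x_{j+1}|x_j\rangle=\frac{2z}{1+z}-zx_j .
\ee
Its stationary mean is $\langle x\rangle=2z/(1+z)^2$, and its normalized autocorrelation at lag $j$ is $(-z)^{|j|}$. The quench after a hot contact delivers the work $(E_h-E_c)(1-x_j)$, and the quench after a cold contact delivers $-(E_h-E_c)x_j$. The mean work and the long-time variance per cycle are therefore
\be
W=(E_h-E_c)\Big(\frac{1-z}{1+z}\Big)^2,\qquad
\sigma_w^2=2(E_h-E_c)^2\langle x\rangle(1-\langle x\rangle)\frac{1-z}{1+z}\leq4z(E_h-E_c)^2 .
\ee
The mean heat taken from the hot bath is $E_h(1-2\langle x\rangle)$, so that $\eta=1-E_c/E_h$. Dividing by the period $2a\ln(d-1)/\Gamma$ gives Eq.~\eqref{otto}.

\end{document}
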